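\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ef}{\hfill$\blacksquare$\vskip 3mm}

\title{A Short Proof of Regularity for Axis-symmetric Navier-Stokes Flows under a Slightly Supercritical Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v=v_re_r+v_\theta e_\theta+v_ze_z$ be an axis-symmetric suitable weak solution of the 3D Navier-Stokes equations, $r$ being the distance to the axis. X.~Pan proved that $v$ is regular if $r|v|$ grows at most like $(\ln|\ln r|)^\alpha$ as $r\to0$, with $\alpha\le0.028$. We give a short proof, valid for every $\alpha<1$. Its core is one integration by parts and two applications of the weak maximum principle. It needs no De Giorgi-Nash-Moser theory, no compactness argument and no earlier axis-symmetric regularity criterion.
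\end{abstract}

\section{Introduction}

A viscous incompressible fluid in $\R^3$, with velocity $v$ and pressure $p$, obeys
\begin{equation}\label{ns}
\p_tv+(v\cdot\nabla)v+\nabla p=\Delta v,\qquad\nabla\cdot v=0.
\end{equation}
Write $x=(r\cos\theta,r\sin\theta,z)$, and let $e_r,e_\theta,e_z$ be the cylindrical frame. The solution $v=v_re_r+v_\theta e_\theta+v_ze_z$ is axis-symmetric if its three components are independent of $\theta$. In that case we put
\[
b=v_re_r+v_ze_z,\qquad\G=rv_\theta,\qquad w_\theta=\p_zv_r-\p_rv_z,\qquad\Omega=\frac{w_\theta}{r}.
\]
Then $\nabla\cdot b=0$ and $-\Delta b=\nabla\times(w_\theta e_\theta)$, while $\G$ and $\Omega$ solve
\begin{align}
L\G&=0,& L&=\p_t+b\cdot\nabla-\Delta+\frac2r\p_r,\label{eqG}\\
\cL\Omega&=\frac{2v_\theta\p_zv_\theta}{r^2},& \cL&=\p_t+b\cdot\nabla-\Delta-\frac2r\p_r.\label{eqO}
\end{align}

The slightly supercritical condition of the title is
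\begin{equation}\label{hyp}
|b|\le\frac{C_*}{r}\Big[\ln\ln\Big(e^e+\frac1r\Big)\Big]^\alpha
\qquad\text{for some }C_*>0\text{ and }\alpha\in[0,1).
\end{equation}
Pan \cite{Pan} assumes that $r|b|\le(\ln|\ln\frac r3|)^\alpha$ for $r\le1$ and $r|b|\le C$ for $r>1$, with $\alpha\in[0,0.028]$. This implies \eqref{hyp}, so the following statement contains the main theorem of \cite{Pan}.

\begin{theorem}\label{t1}
Suppose that an axis-symmetric suitable weak solution of \eqref{ns} in $\R^3\times[-1,0)$ satisfies \eqref{hyp}, and that $\G(\cdot,-1)$ is bounded. Then
\[
\sup_{\R^3\times[t_*,0)}|v|<+\infty
\]
for every $t_*\in(-1,0)$. If $v(\cdot,-1)$ is bounded, the same holds for $t_*=-1$.
\end{theorem}

The letters $c,C,C_0,C_1,\dots$ stand for positive absolute constants, of which only the numbered ones keep a fixed value.

\begin{remark}\label{r1}\rm
As usual (see \cite{CKN,CSTY2}), a suitable weak solution has $v\in L^\infty_tL^2_x$, $\nabla v\in L^2$ and $p\in L^{3/2}$ on its domain, solves \eqref{ns} in distributions, and satisfies the local energy inequality. The initial value is attained in $L^2$. Hence $v$ is a Leray-Hopf solution whose energy inequality holds starting from the time $-1$ and from almost every later time. We use nothing else about it.

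The conclusion in \cite{Pan} is written with $t_*=-1$. This includes the boundedness of $v(\cdot,-1)$, which is assumed there tacitly: the proof starts from a finite maximum of $|v|$ up to a given time. Theorem \ref{t1} makes this explicit and covers unbounded data as well.
\end{remark}

The equations are invariant under the scaling
\begin{equation}\label{scal}
v(x,t)\mapsto\lambda v(\lambda x,\lambda^2t),
\end{equation}
and so are the suprema of $r|v|$ and $\sqrt t\,|v|$. Thus $\alpha=0$ is the critical case of \eqref{hyp}. It was settled by Chen-Strain-Tsai-Yau \cite{CSTY1,CSTY2} with De Giorgi-Nash-Moser estimates, and by Koch-Nadirashvili-Seregin-\v Sver\'ak \cite{KNSS} with a Liouville theorem and compactness. Lei-Zhang \cite{LZ11} extended it to $b\in L^\infty_tBMO^{-1}$.

For $\alpha>0$, Pan obtains a modulus of continuity of $\G$ from Moser's iteration and Nash's lower bound. He then controls $\Omega$ through an upper bound for the fundamental solution of $\cL$, proved with the logarithmic Sobolev inequality and duality. Seregin \cite{Ser1,Ser2}, Chen-Tsai-Zhang \cite{CTZ} and Lei-Ren \cite{LR} later found integral and local criteria of the same kind, again with small exponents. The shortest route to Pan's theorem that we know of in the literature has two parts. One is a Harnack-type estimate for $\G$ with all constants tracked, as in \cite{CTZ}. The other is the criterion of Lei-Zhang \cite{LZ17} or Wei \cite{Wei}, which rests on coupled energy estimates for two components of the vorticity.

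Our proof avoids both parts. If $|v|\le M$, then $r|v|\le1$ for $r\le1/M$. So \eqref{hyp} and the bound on $\G$ give a \emph{critical} bound $r|v|\le K$, with $K$ of size $(\ln\ln M)^\alpha$. It is therefore enough to treat the critical case with explicit constants. This is done in the next two theorems, where ``mild'' means that the integral form of \eqref{ns} holds, as in \cite[Section 4]{KNSS}.

\begin{theorem}\label{t2}
Let $K\ge2$ be an integer, and let $v$ be a bounded axis-symmetric mild solution of \eqref{ns} in $\R^3\times[0,T]$ with $r|v|\le K$. Then
\[
|\G|\le2K\Big(\frac r{\sqrt t}\Big)^{\g},\qquad\text{where }\g=K^{-C_0K}.
\]
\end{theorem}

\begin{theorem}\label{t3}
Under the same assumptions, $\sqrt t\,|v|\le\exp(K^{CK})$.
\end{theorem}

For Theorem \ref{t2}, we observe that the square root of a positive supersolution of $L$ is a supersolution of $\p_t-\Delta+K^2/r^2$. This operator has no drift. It is the ordinary heat operator acting on the angular mode $e^{iK\theta}$, so the Gaussian kernel gives the lower bound that is usually drawn from a Harnack inequality. For Theorem \ref{t3}, we observe that a loss exponential in a power of $K$ does not affect the final bound. The barrier $e^{2r}$ can then take the place of all estimates on the fundamental solution of $\cL$.

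\begin{remark}\rm
Several ingredients are borrowed. Testing \eqref{eqG} so that $\frac2r\p_r$ leaves a term on the axis is a device of \cite{CSTY1,KNSS,LZ11,NU}, also used in \cite{Pan}. Lemma \ref{l1} can be viewed as a quantitative form of the argument for \cite[Theorem 5.3]{KNSS}, and our barrier for $\Omega$ as one for \cite[Theorem 5.2]{KNSS}. The plan of Section 5 (rescale, bound $\Omega$, recover $b$) is that of the appendix of \cite{CSTY2} and of \cite[Section 4]{Pan}. Absorbing a drift by passing to a power of a supersolution is classical, and so is the Bessel form of the heat kernel. Zhang \cite{Zh} uses the first angular mode to remove a potential $1/r^2$ when constructing a comparison function for $\G$. What we contribute is the combination of these tools described above, and the resulting range $\alpha<1$.
\end{remark}

We mention some further related results. Chen-Fang-Zhang \cite{CFZ} showed that H\"older decay of $\G$ at the axis implies regularity. The logarithmic versions in \cite{LZ17,Wei} have recently been sharpened, for instance by Palasek \cite{Pal26}. Zhang \cite{Zh} combines one-dimensional comparison with \cite{CFZ} to treat the one-sided condition $v_r\ge-C/\sqrt{T-t}$. Double exponential bounds like that of Theorem \ref{t3}, in terms of other critical norms, are due to Palasek \cite{Pal21} and O\.za\'nski-Palasek \cite{OP}. None of these results is used below. Our argument is global in space, and does not recover the local criteria of \cite{Ser2,CTZ,LR}.

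Section 2 contains the decay estimate for $\G$ at a single scale, and Section 3 deduces Theorem \ref{t2} from it. In Section 4 we reduce Theorem \ref{t1} to Theorem \ref{t3}, which is proved in Section 5.

\section{Decay Estimate at One Scale}

The following lemma is linear. It uses no relation between $b$ and $\G$ other than \eqref{eqG}.

\begin{lemma}\label{l1}
There is an absolute constant $C_0\ge1$ with the following property. Let $K\ge2$ be an integer and $\g=K^{-C_0K}$. Let $b$ and $\G$ be smooth and axis-symmetric in $\R^3\times[0,2]$, with
\[
\nabla\cdot b=0,\qquad r|b|\le K,\qquad L\G=0,\qquad\G|_{r=0}=0,\qquad|\G|\le1+\g r^2.
\]
Then $|\G|\le1-\g$ at all points with $r=1$, $t=2$.
\end{lemma}

\noindent{\bf Proof.} We may translate in $z$ and change the sign of $\G$. So it suffices to bound $\G$ from above at $(r,z,t)=(1,0,2)$. Set
\[
u=1-\G+\g(r^2+2Kt),\qquad Q=\{r<1,\ |z|<1,\ 0<t<1\}.
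\]
Then $u>0$ for $t>0$, $u\ge1$ on the axis, and $u\le5$ in $Q$, because $\g K\le1$. Since $L(r^2)=2r\,b\cdot e_r\ge-2K$, we also have $Lu\ge0$. The constants below do not depend on $C_0$.

\medskip
\noindent{\bf Step one: $u$ has some mass away from the axis}

Fix an axis-symmetric function $0\le\phi\in C_0^\infty(Q)$ which is not identically zero on the axis. As $dx=r\,dr\,d\theta\,dz$,
\[
\int\frac2r\,\p_ru\;\phi\,dx=-4\pi\int(u\phi)|_{r=0}\,dz-\int\frac2r\,u\,\p_r\phi\,dx.
\]
Hence, integrating $\phi Lu\ge0$ by parts and using $\nabla\cdot b=0$,
\begin{align*}
c\le4\pi\iint(u\phi)|_{r=0}\,dz\,dt
&\le-\iint u\Big(\p_t\phi+b\cdot\nabla\phi+\Delta\phi+\frac2r\p_r\phi\Big)dx\,dt\\
&\le CK\iint_Q\frac ur\,dx\,dt.
\end{align*}
The region $r\le\delta$ contributes at most $20\pi\delta$ to the last integral. If we take $\delta=c/K$ with $c$ small, the region $r>\delta$ must therefore contribute at least $\delta$. Put $D=\{\delta<r<1,\ |z|<1\}$. It follows that $\int_Du(x,s)\,dx\ge\delta^2$ for some $s\in(0,1)$. Since $\sqrt u\ge u/\sqrt5$ in $Q$, we can choose an axis-symmetric $h_0\in C_0^\infty(D)$ with
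\begin{equation}\label{mass}
0\le h_0\le\sqrt{u(\cdot,s)},\qquad\int h_0\,dx\ge\frac{\delta^2}3.
\end{equation}

\noindent{\bf Step two: removing the drift}

From $Lu\ge0$ and $K+2\le2K$ we get $\p_tu-\Delta u\ge-\frac{2K}r|\nabla u|$. Thus $f=\sqrt u$ satisfies, for $r>0$ and $t>0$,
\begin{equation}\label{root}
\p_tf-\Delta f\ge\frac{|\nabla f|^2}f-\frac{2K}r|\nabla f|\ge-\frac{K^2}{r^2}f.
\end{equation}

\noindent{\bf Step three: comparison with the heat flow}

Let $\tau=t-s>0$. Writing the heat kernel of $\R^3$ in cylindrical coordinates, we find $e^{\tau\Delta}(h_0e^{iK\theta})=he^{iK\theta}$, where
\begin{equation}\label{heat}
h(r,z,t)=(4\pi\tau)^{-3/2}\int\exp\Big(-\frac{r^2+r'^2+(z-z')^2}{4\tau}\Big)\,I_K\Big(\frac{rr'}{2\tau}\Big)h_0(x')\,dx'.
\end{equation}
Here $r',z'$ are the coordinates of $x'\in\R^3$, and for $a\ge0$
\[
I_K(2a)=\frac1{2\pi}\int_0^{2\pi}e^{2a\cos\theta}e^{iK\theta}\,d\theta=\sum_{j\ge0}\frac{a^{K+2j}}{j!\,(K+j)!}\ge\frac{a^K}{K!},
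\]
as one sees by expanding $\exp(ae^{i\theta})\exp(ae^{-i\theta})$.

The function $h$ solves $(\p_t-\Delta+K^2/r^2)h=0$ for $r>0$. It equals $h_0\le f$ at $t=s$, vanishes on the axis, and tends to zero uniformly as $|x|\to\infty$. If $h-f$ were positive somewhere in $\R^3\times[s,2]$, it would have a positive maximum at a point with $r>0$ and $t>s$. At that point $(\p_t-\Delta+K^2/r^2)(h-f)>0$, which contradicts \eqref{root}. So $f\ge h$.

At $(r,z,t)=(1,0,2)$ we have $1<\tau<2$, and \eqref{mass} and \eqref{heat} give
\[
f(1,0,2)\ge c\,\delta^2\,\frac{(\delta/8)^K}{K!}\ge K^{-C_1K}.
\]
By the definition of $u$,
\[
\G(1,0,2)\le1+\g(1+4K)-K^{-2C_1K}.
\]
Since $2+4K\le K^{2K}$, the right side is at most $1-\g$ if we take $C_0=2C_1+2$. \ef

\section{Proof of Theorem \ref{t2}}

Bounded mild solutions are smooth for $t>0$ by \cite[Proposition 4.1]{KNSS}. Let $\g$ be as in Lemma \ref{l1}, and define
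\[
N=\sup_{r>0,\ z\in\R,\ 0<t\le T}\Big(\frac{\sqrt t}r\Big)^\g|\G|.
\]
This number is finite, because $|\G|\le\min\{K,r\|v\|_\infty\}$, and it is invariant under \eqref{scal}. We may assume that $N>0$.

At a point with $t\le4r^2$, the quantity under the supremum is at most $2K$. Now take a point $(x_0,t_0)$ with $t_0>4r_0^2$, and rescale so that $r_0=1$. For $t\in[t_0-2,t_0]$ we have $t\ge t_0/2$, and so
\[
\frac{t_0^{\g/2}}N|\G|\le(2r^2)^{\g/2}\le1+\g r^2.
\]
Lemma \ref{l1}, applied to $t_0^{\g/2}\G/N$ on this time interval, yields $t_0^{\g/2}|\G(x_0,t_0)|\le(1-\g)N$. We have shown that $N\le\max\{2K,(1-\g)N\}$. Therefore $N\le2K$. \ef

\section{Proof of Theorem \ref{t1}}

Here we derive Theorem \ref{t1} from Theorem \ref{t3}. Call $s\in[-1,0)$ a \emph{good time} if $v(\cdot,s)$ is bounded and the energy inequality holds starting from $s$. We use the following classical facts about the solutions of Remark \ref{r1}. They come from Leray's local existence, weak-strong uniqueness and structure theorems \cite{Ler}; see also \cite[Sections 3 and 4]{OzP}.
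\begin{itemize}
\item[(a)] Almost every time is good.
\item[(b)] If $s$ is good and $|v(\cdot,s)|\le m$, then $|v|\le Cm$ for $s\le t<\min\{s+cm^{-2},0\}$.
\item[(c)] If $s$ is good and $v$ is bounded in $\R^3\times[s,t_1]$, then $v$ is a mild solution there.
\end{itemize}

\noindent{\bf Step one: $|\G|\le\G_0:=\|\G(\cdot,-1)\|_\infty$}

This is the usual maximum principle for $\G$. We include the proof since $v$ is not yet known to be smooth. In $\{r>0\}$ the field $B=b+\frac2re_r$ is divergence-free and locally bounded, and $\G\in L^2_tH^1_{\rm loc}$ is a weak solution of $\p_t\G+B\cdot\nabla\G=\Delta\G$. Let $\chi$ be a smooth cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
g=(\pm\G-\G_0)_+,\qquad\xi=\big(1-\chi(jr)\big)\chi(|x|/j).
\]
Testing the equation with $\pm g\xi^2$, and using $g\le r|v|$ and $r|\nabla\xi|\le C$, we get
\[
\frac12\int g^2\xi^2\,dx\,\Big|_{t}\le\int_{-1}^0\!\int g^2\big(|\nabla\xi|^2+|B||\nabla\xi|\big)\le C\int_{-1}^0\!\int_{E_j}|v|^2(1+r|b|),
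\]
where $E_j=\{r\le2/j\}\cup\{|x|\ge j\}$. Now $r|b|\le|v|$ for $r\le1$, and $r|b|$ is bounded for $r\ge1$. Since $v\in L^2\cap L^3$ in space-time, the right side tends to zero as $j\to\infty$. Hence $g=0$.

\medskip
\noindent{\bf Step two: reduction to the critical case}

Fix a good time $s$. By (b), there are $\tau\in(0,|s|)$ and $M_0\ge1$ such that $|v|\le M_0$ for $s\le t\le s+\tau$. Let $t_1\in(s,0)$ be any time for which
\[
M=\max\Big\{M_0,\ \sup_{\R^3\times[s,t_1]}|v|\Big\}
\]
is finite. On $[s,t_1]$ we have $r|v|\le1$ for $r\le1/M$. For $r\ge1/M$ we use \eqref{hyp} and Step one. Together these give
\[
r|v|\le K:=\Big\lceil2+\G_0+C_*\big[\ln\ln(e^e+M)\big]^\alpha\Big\rceil .
\]
By (c), Theorem \ref{t3} applies on $[s,t_1]$, and so
\[
M\le M_0+\tau^{-1/2}\exp(K^{CK}).
\]
Because $\alpha<1$, we have $K\ln K=o(\ln\ln M)$ as $M\to\infty$. Thus $\exp(K^{CK})\le\sqrt M$ for large $M$. It follows that $M\le M_*$, where $M_*$ depends on $M_0,\tau,\G_0,C_*,\alpha$ but not on $t_1$.

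The supremum of the admissible times $t_1$ is $0$. Otherwise (b), applied with $m=M_*$ at a good time just below this supremum, would produce a larger admissible time. So $|v|\le M_*$ in $\R^3\times[s,0)$. By (a), $s$ can be taken arbitrarily close to $-1$. If $v(\cdot,-1)$ is bounded, then $s=-1$ is itself good. \ef

\section{Proof of Theorem \ref{t3}}

We need the standard smoothing estimate for mild solutions \cite[Proposition 4.1]{KNSS}:
\begin{equation}\label{smooth}
|v|\le2\ \text{ in }\R^3\times[t-1,t]\quad\Longrightarrow\quad|\nabla v(\cdot,t)|+|\nabla^2v(\cdot,t)|\le C.
\end{equation}
Let $A\ge2$ be an absolute constant, to be fixed at the end. The constants in the three steps below do not depend on it. Set
\[
M=\sup\sqrt t\,|v|<\infty,\qquad\rho=AK,\qquad R=\rho^3.
\]
We claim that $M^\g<e^{8R}$. This gives $\ln M\le8A^3K^3K^{C_0K}\le K^{CK}$, which is the theorem. Suppose, to the contrary, that
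\begin{equation}\label{large}
M^\g\ge e^{8R}.
\end{equation}

\noindent{\bf Step one: rescaling, and smallness of the swirl}

Choose $(x_0,t_0)$ with $\sqrt{t_0}\,|v(x_0,t_0)|\ge M/2$, and rescale by \eqref{scal} so that $t_0=M^2\ge4$. Then
\begin{equation}\label{point}
|v(x_0,t_0)|\ge\frac12,\qquad\text{and hence}\qquad r_0\le2K\le\rho.
\end{equation}
Moreover $|v|\le2$ for $t_0/4\le t\le t_0$, so \eqref{smooth} applies at each time in $I=[t_0/2,t_0]$. The functions $v_\theta$, $\p_zv_\theta$ and $w_\theta$ extend to smooth odd functions of $r$. Thus $\Omega$ is smooth and even in $r$, and for $t\in I$
\begin{equation}\label{axis}
|v_\theta|+|\p_zv_\theta|\le Cr,\qquad|\Omega|\le C\min\{1,1/r\}.
\end{equation}
By \eqref{axis}, Theorem \ref{t2} and \eqref{large}, in the cylinder $Z=\{r\le R\}\times I$ we have
\begin{equation}\label{swirl}
v_\theta^2\le C|\G|\le CKR\,M^{-\g}\le Ce^{-6R}.
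\end{equation}

\noindent{\bf Step two: a barrier for $\Omega$}

Let $\eta=2t/t_0-1$, which increases from $0$ to $1$ on $I$. By \eqref{eqO}, \eqref{large}, \eqref{axis} and \eqref{swirl},
\[
|\cL(\eta\Omega)|\le\frac{2|v_\theta\p_zv_\theta|}{r^2}+\frac{2|\Omega|}{M^2}\le\frac{C_2e^{-3R}}r\qquad\text{in }Z.
\]
Since $|b|\le2$, we also have
\[
\cL e^{2r}=\Big(2v_r-4-\frac6r\Big)e^{2r}\le-\frac6r,\qquad\cL\big(\sqrt{1+z^2}+3t\big)\ge0.
\]
Hence, for $\varepsilon>0$ and either sign, the function
\[
W=\pm\eta\Omega+C_2e^{2r-3R}-\varepsilon\big(\sqrt{1+z^2}+3t\big)
\]
satisfies $\cL W<0$ in $Z\cap\{r>0\}$. It tends to $-\infty$ as $|z|\to\infty$, so it attains its maximum over $Z$. The maximum is not on the axis, where $\p_rW=2C_2e^{-3R}>0$. As $\cL W<0$, it is not at a point with $0<r<R$ and $t>t_0/2$ either. So it is attained where $r=R$ or $t=t_0/2$, and there $W\le C/R$ by \eqref{axis}. Letting $\varepsilon\to0$, we obtain
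\begin{equation}\label{small}
|\Omega(\cdot,t_0)|\le\frac CR\qquad\text{for }r\le R.
\end{equation}

\noindent{\bf Step three: recovering $b$ from $\Omega$}

We work at the time $t_0$. Let $B_a$ be the ball of radius $a$ about $x_0$. Its Green function with pole $x_0$ is $G=\frac1{4\pi}(|x-x_0|^{-1}-a^{-1})$, and $\int_{B_a}|\nabla G|=a$. Green's formula for $-\Delta b=\nabla\times(w_\theta e_\theta)$, with the curl moved onto $G$, gives
\[
|b(x_0)|\le\frac1{|\p B_a|}\int_{\p B_a}|b|+a\sup_{B_a}|w_\theta|.
\]
We average this over $0<a<\rho$ with weight $a^2$. By \eqref{point}, $r\le2\rho\le R$ in $B_\rho$. Using $|b|\le K/r$, $w_\theta=r\Omega$ and \eqref{small}, we find
\[
|b(x_0)|\le\frac1{|B_\rho|}\int_{B_\rho}\frac Kr\,dx+\rho\sup_{B_\rho}|w_\theta|\le\frac{CK}\rho+\frac{C\rho^2}R\le\frac CA.
\]
Also $|v_\theta(x_0)|\le Ce^{-3R}\le C/A$ by \eqref{swirl}. Thus $|v(x_0,t_0)|\le C/A$, which contradicts \eqref{point} once $A$ is large enough. This proves Theorem \ref{t3}, and with it Theorem \ref{t1}. \ef

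\end{document}
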